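\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{lemmaB}{Lemma B}

\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}

\title{Collapsible products with tripods and the Andrews--Curtis conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
One learns early that a collapsible polyhedron\footnote{Polyhedra are compact, and maps and collapses are piecewise linear. We write $X\searrow Z$ if $X$ collapses onto $Z$ or onto a homeomorphic copy of $Z$.} is contractible, and soon afterwards that the converse fails. The usual witness is Bing's house with two rooms, a spine of the $3$-ball with no free edge at which a collapse could begin. Freedman and Nguyen-Phan \cite{FN} call any codimension one spine of a ball a \emph{Bing house}, and they build such houses in all higher dimensions. Here we stay in dimension two and ask how much extra room a Bing house, or any other contractible polyhedron, needs in order to collapse. The question has a history.

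\subsection*{A collapsing tale}
Zeeman \cite{Z} noticed that the dunce hat becomes collapsible when it is multiplied by an interval $I$. He conjectured that $K\times I$ is collapsible for every contractible $2$-polyhedron $K$, and he showed that this would imply the Poincar\'e conjecture.

It would imply something else as well. One says that $K$ \emph{$3$-deforms to a point} if it can be turned into a point by expansions and collapses through polyhedra of dimension at most three. The \emph{Andrews--Curtis conjecture}\footnote{We always mean the stable form of the conjecture. Its translation into group presentations is recalled in Section \ref{sec:model}.} \cite{AC} says that every contractible $2$-polyhedron does. If $K\times T$ is collapsible for some tree $T$, then $K$ expands to $K\times T$, which collapses to a point. So the Andrews--Curtis problem obstructs the collapsing of every such product, and one would like to know whether anything else does.

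For \emph{special} polyhedra, whose singularities are those of a generic soap film and whose strata are cells, nothing else does. This is the work of Gillman and Rolfsen \cite{GR} and Matveev \cite[\S 1.3]{Mat}, together with Perelman's proof of the Poincar\'e conjecture \cite{MT}. Most polyhedra are not special, and neither are the usual complexes of group presentations. For these, the general results known to us either change $K$ or raise the dimension. Kreher and Metzler \cite{KM} showed that if $K$ $3$-deforms to a point, then $K'\times I$ is collapsible for some expansion $K'$ of $K$, which depends on the deformation. Cohen \cite{C} showed that $K\times I^q$ is collapsible if $K$ is a spine of a $q$-ball. This gives $q=6$ for all contractible $2$-polyhedra, $q=5$ for those that $3$-deform to a point, and $q=3$ for Bing houses in the $3$-ball.

\begin{question}
Is there one tree $T$ for which the Andrews--Curtis conjecture is the only obstruction to collapsing all the products $K\times T$?
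\end{question}

\subsection*{The third leg}
Let $Y$ be the \emph{tripod}, the cone on three points. Our purpose is to show that $Y$ is such a tree.

\begin{theorem}\label{main}
Let $K$ be a contractible $2$-polyhedron without cut points. Then $K\times Y$ is collapsible if and only if $K$ $3$-deforms to a point.
\end{theorem}

A polyhedron with cut points can be treated one block at a time, with the following result.

\begin{theorem}\label{cor}
\begin{itemize}
\item[(1)] The Andrews--Curtis conjecture is true if and only if $K\times Y$ is collapsible for every contractible $2$-polyhedron $K$.
\item[(2)] If a contractible $2$-polyhedron $K$ embeds in a $3$-manifold, in particular if it is a Bing house in the $3$-ball, then $K\times Y$ is collapsible.
\end{itemize}
\end{theorem}

\begin{remark}
Every collapsible polyhedron $Z$ other than a point or an arc collapses onto a tripod. So whenever these theorems collapse $K\times Y$, they collapse $K\times Z$ too. In particular they collapse $K\times I^2$. The one factor left out is the arc, and there we fall short: we do not prove that the Andrews--Curtis conjecture implies Zeeman's.
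\end{remark}

\subsection*{Difficulties with a fixed product}
A $3$-deformation may add new cells whenever it needs them, while a collapse has to find them all inside the product. The natural plan is to use one direction of the product as time and to move the attaching curves of the $2$-cells about in a $2$-dimensional level set. The curves must stay embedded while they move. In a surface they cannot pass each other. In a book with three pages they can, but then they can be knotted, and in fact every link can be drawn in such a book (see \cite{D}).

Our level set will be $\Gamma\times Y$, where $\Gamma$ is a graph that crosses the singular edges of $K$. At each crossing it contains $Y\times Y$, the cone on the nonplanar graph $K_{3,3}$, and such a point undoes all knotting. A related effect of nonplanarity is known for braid groups of graphs \cite{KP}.

\subsection*{A warning example}
Both $\Gamma$ and $Y$ have to branch. Let $\Gamma$ be a circle, and draw Mazur's curve \cite{Maz} in $\Gamma\times Y\subset \mathbb{S}^1\times\mathbb{D}^2$. Attach a disk to $\Gamma\times Y\times[0,1]$ along this curve at time $1$. The curve is homotopic to $\Gamma$, so there is no algebraic difficulty. But the resulting polyhedron is a spine of Mazur's $4$-manifold, which is not a ball, so it is not collapsible.

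\medskip
In Section \ref{sec:model} we collapse $K\times Y$ onto $\Gamma\times Y\times[0,1]$ with some thickened disks attached. In Section \ref{sec:moves} we move these disks into a standard position and prove Theorem \ref{main}. The Appendix deals with cut points and proves Theorem \ref{cor}.

\section{A three-page model of $K\times Y$}\label{sec:model}
Write $o$ for the center of $Y$ and $Y_1,Y_2,Y_3$ for its legs. We will use two standard ways of collapsing a product.

\begin{lemma}\label{prod}
\begin{itemize}
\item[(a)] Let $T$ be a tree, and let $Z\subset P\times T$ be a subpolyhedron that meets each $\{x\}\times T$ in a nonempty connected set. Then $P\times T$ collapses onto $Z$.
\item[(b)] Suppose that $A$ collapses onto each of $A_0,\dots,A_k$ and that $A_0\subset A_i$ for all $i$. Let $J_1,\dots,J_k$ be disjoint closed intervals in $I$. Then $A\times I$ collapses onto $(A_0\times I)\cup\bigcup_{i\geq1}(A_i\times J_i)$.
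\end{itemize}
\end{lemma}

\begin{proof}
(a) Triangulate so that $Z$ is a subcomplex and the projection to $P$ is simplicial. The simplices over an open simplex of $P$ are arranged like the vertices and edges of a tree, and those in $Z$ form a subtree. Prune the rest from the leaves, going through the simplices of $P$ in order of decreasing dimension.

(b) An elementary collapse of $A$, multiplied by $[a,b]$, can be performed while keeping $A\times\{a,b\}$. Do this for the collapse onto $A_0$ over each gap between the $J_i$, and use (a) over the two outer intervals. Then collapse each $A\times J_i$ onto $A_i\times J_i$.
\end{proof}

Next we recall the algebra. Consider a finite family of elements of a free group, each taken up to conjugation and inversion. A \emph{slide} replaces one member $r_i$ by $r_iwr_j^{\pm1}w^{-1}$, where $j\neq i$ and $w$ is arbitrary. By Nielsen's theorem, slides turn any basis into any other. We use the following theorem of Wright \cite{W} (see also \cite[Chapter I]{HMS}). Let a contractible $2$-complex have $1$-skeleton $\Lambda$ and attaching maps $r_1,\dots,r_n\in\pi_1\Lambda$. It $3$-deforms to a point if and only if, for all sufficiently large $s$, slides turn the family
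\begin{equation}\label{stable}
r_1,\dots,r_n,\ z_1,\dots,z_s\ \in\ \pi_1\Lambda * F(z_1,\dots,z_s)
\end{equation}
into a basis.

Here is the model. For a connected graph $\Gamma$, put $B=\Gamma\times Y$. We call $\Gamma\times\{o\}$ the \emph{binding} of $B$ and the sets $\Gamma\times Y_i$ its \emph{pages}. Let $R\subset B$ be a finite union of disjoint annuli. Form $W(R)$ from $B\times[0,1]$ by attaching one \emph{plate} $\mathbb{D}^2\times I$ to each annulus of $R\times\{1\}$, along $\partial\mathbb{D}^2\times I$. The cores of the annuli give a family of elements of $\pi_1\Gamma$, which we call the \emph{relators} of $R$.

\begin{lemma}\label{model}
Let $K$ be a contractible $2$-polyhedron without cut points that $3$-deforms to a point and is not a disk. Then $K\times Y\searrow W(R)$, where
\begin{itemize}
\item[(i)] $\Gamma$ is connected and has a vertex of valence at least three,
\item[(ii)] slides turn the relators of $R$ into a basis of $\pi_1\Gamma$,
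\item[(iii)] $R$ misses the binding, and for each annulus there is an arc $a\subset\Gamma$ and a leg $Y_i$ such that $R\cap(a\times Y_i)$ is a single strip of that annulus, running the length of $a$.
\end{itemize}
\end{lemma}

The proof takes up the rest of this section.

Triangulate $K$. Since $K$ is simply connected and has no cut points, every point has a connected link, and every edge lies in a triangle. Call an edge \emph{free} if it lies in one triangle and \emph{singular} if it lies in at least three. The triangles at a singular edge are its \emph{sheets}. Let $S$ be the union of the singular edges. Then $K\setminus S$ is a surface, possibly with boundary along free edges. Since $K$ is not a disk, $S$ is not empty. Since links are connected, each component of $K\setminus S$ contains a sheet of some singular edge.

We can therefore cut up this surface by finitely many disjoint arcs, called \emph{chords}, that miss the vertices and meet $S$ exactly in their endpoints. Put $\Lambda=S\cup(\text{chords})$. We choose the chords so that each component of $K\setminus\Lambda$ is either an open disk or a collar on an arc or circle of the free boundary. Then $K$ collapses onto the union of $\Lambda$ and the open disks. Let $r_1,\dots,r_n\in\pi_1\Lambda$ be the attaching maps of these disks.

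Subdivide $S$ so that the ends of the chords are vertices, no two of them adjacent. We are free to subdivide further. Choose one end of each chord and call it a \emph{root}. Call the midpoint of each edge of $S$ a \emph{root} too. The remaining vertices of $S$ are \emph{ordinary}. Choose a sheet along each half-edge of $S$, subject to two rules. The two halves of an edge get different sheets. The two half-edges at the root of a chord get the same sheet, which is not the sheet containing the chord.

Now divide $K$ into four kinds of pieces.
\begin{itemize}
\item[(1)] The \emph{stars} are small disjoint cone neighborhoods of the ordinary vertices and the roots. The star of a root consists of half-disks, one in each sheet, that share a diameter.
\item[(2)] The \emph{bands} are thin disjoint strips joining stars. One runs along each chord. One runs beside each half-edge, in the chosen sheet and slightly away from $S$.
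\item[(3)] The \emph{rectangles} are the narrow gaps between the half-edges and their bands. Each has one side on $S$, one on a band and two on stars.
\item[(4)] The \emph{fields} are what remains of the components of $K\setminus\Lambda$. They are again disks and collars.
\end{itemize}
Let $K_+$ be the union of the stars and bands, and let $K_-$ be the union of the closed rectangles and fields. Put
\[\Gamma=K_+\cap K_-.\]
This graph crosses singular edges transversally, and each crossing is a vertex of valence at least three. It has a product neighborhood, so we may write $K=K_-\cup(\Gamma\times[-1,1])\cup K_+$. By Lemma \ref{prod}(a),
\begin{equation}\label{first}
K\times Y\ \searrow\ X:=(K_+\times Y_1)\ \cup\ (\Gamma\times[-1,1]\times Y)\ \cup\ (K_-\times Y_2).
\end{equation}
We will reduce the two outer terms to plates.

\subsection*{Assembling the plates over $K_+$}
Each band has a \emph{root end}: the end at the midpoint for the band of a half-edge, and the end at the chosen root for the band of a chord. Its other end is its \emph{tip}. By our two rules, a half-disk that carries a root end carries no other end of a band. Also, at each root only two half-disks carry ends of bands. Choose a third one and call it the \emph{spare}.

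The \emph{tongue} of a band is the union of the band, the half-disk that carries its root end, and the spare at that root. It is a disk, and its boundary consists of the tip and an arc of $\Gamma$. Tongues whose tips lie on the same star have different roots, so they are disjoint.

We now list pairs of disks $\sigma\subset\Delta$ in the stars.
\begin{itemize}
\item The star of an ordinary vertex $v$ is the cone on a connected graph. Delete short open arcs from this graph, away from its vertices and from the bands, so as to leave a tree $T_v$. For each deleted arc $a$, let $\sigma$ be the cone on $\bar a$, and let $\Delta$ be the cone on the unique circle in $T_v\cup a$.
\item At a root, let $\sigma$ be any half-disk that lies in no tongue, and let $\Delta$ be the union of $\sigma$ and the spare.
\end{itemize}
Number these pairs from $1$ to $s$. Let $D_i$ be the union of $\Delta_i$ and all tongues whose tips lie on $\partial\Delta_i$. It is an embedded disk with $D_i\cap\Gamma=\partial D_i$. Its boundary contains a \emph{private arc}, which lies on $\partial\sigma_i$ and in no other $D_j$.

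Let $Q$ be $K_+$ with the interiors of all the $\sigma_i$ removed. It is the union of $\Gamma$, the tongues, and the cones on the trees $T_v$. It collapses onto $\Gamma$ as follows. First collapse each cone onto its tree. This frees all the tips. Then collapse each band from its tip, each half-disk carrying a root end from that end, and each spare from its diameter.

The same procedure collapses $Q$ onto $\Gamma\cup(D_i\cap Q)$. Indeed, the cone on a tree collapses onto the union of the tree and the cone on any path in it. So we can keep $\Delta_i\cap Q$ and the tongues of $D_i$, and the tips of all the other tongues still become free.

Choose disjoint intervals $J_1,\dots,J_s$ in the interior of $Y_1$. By Lemma \ref{prod}(a), $K_+\times Y_1$ collapses onto $(Q\times Y_1)\cup\bigcup(\sigma_i\times J_i)$. By Lemma \ref{prod}(b), this collapses onto
\[(\Gamma\times Y_1)\ \cup\ \bigcup_{i=1}^s(D_i\times J_i).\]
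The sets $D_i\times J_i$ are disjoint plates.

\subsection*{Assembling the plates over $K_-$}
First collapse the fields that are collars, starting from the free boundary. Each remaining field is the image of a closed disk, and the only identifications among these disks occur along sides that lie on $S$. To each such side, glue a separate copy of the rectangle that has that side. This gives disks $E_1,\dots,E_n$ and a map $\varphi\colon\bigsqcup E_j\to K_-$ with $\varphi^{-1}(\Gamma)=\bigsqcup\partial E_j$. The only identifications made by $\varphi$ are between different copies of the same rectangle.

Identify $Y_2$ with $[0,1]$. Choose $h\colon\bigsqcup E_j\to(0,1)$ to be constant on each copy of a rectangle, with different values on different copies. For small $\eta>0$, the map
\[(x,t)\longmapsto(\varphi(x),h(x)+t),\qquad 0\leq t\leq\eta,\]
embeds $n$ disjoint plates. Use Lemma \ref{prod}(a) over the interiors of the fields. Then use Lemma \ref{prod}(b) over each rectangle, which collapses onto its three sides in $\Gamma$. This collapses $K_-\times Y_2$ onto the union of $\Gamma\times Y_2$ and these plates.

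\subsection*{Reading off the relators}
We have collapsed $X$ onto $\Gamma\times[-1,1]\times Y$ with plates attached at both ends. The square $[-1,1]\times Y_2$ has a homeomorphism that fixes $[-1,1]\times\{o\}$ and moves a given compact arc in $\{-1\}\times\mathrm{int}\,Y_2$ around the boundary into $\{1\}\times\mathrm{int}\,Y_2$. Applying it over $\Gamma$ brings all the plates to the same end. So our polyhedron is homeomorphic to some $W(R)$. Property (iii) holds, by the private arcs for the $D_i$ and by the arcs of $\Gamma$ that border the fields for the $E_j$.

Pushing each band onto its half-edge or chord gives a homotopy equivalence $K_+\simeq\Lambda$, which takes $\varphi|_{\partial E_j}$ to $r_j$. In particular $K_+$ is connected. Hence so are $Q$ and $\Gamma$, which proves (i).

Let $z_i$ be the class of $\partial D_i$. Since each $\partial D_i$ has a private arc, suitable representatives of the $z_i$ are part of a basis of $\pi_1\Gamma$. Killing them gives $\pi_1K_+=\pi_1\Lambda$. Slides delete all letters $z_i$ from the other relators, and what results is the family \eqref{stable}. Finally, each extra vertex in the subdivision of $S$ increases $s$ and leaves $\Lambda$ and the $r_j$ unchanged. So a fine enough subdivision gives (ii). This proves Lemma \ref{model}.

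\section{Moving the plates}\label{sec:moves}
There are two things left to do. While the plates are still thick, we slide them over each other until their relators form a basis. Then we thin them to disks and straighten their boundaries. Throughout, $\Gamma$ satisfies (i) of Lemma \ref{model}.

A \emph{link} is a finite union $L$ of disjoint circles in $B=\Gamma\times Y$. Let $W(L)$ be $B\times[0,1]$ with a disk attached along each circle of $L\times\{1\}$. If $L$ consists of the cores of $R$, then $W(R)\searrow W(L)$.

\begin{lemma}\label{slide}
Let $R$ be as in Lemma \ref{model}. For any basis of $\pi_1\Gamma$ there is a system of annuli $R'$, with that basis as its relators, such that $W(R)\searrow W(R')$.
\end{lemma}

\begin{lemma}\label{homotopy}
Let $L$ and $L'$ be links whose corresponding components are freely homotopic and not null-homotopic. Then $W(L)\searrow W(L')$.
\end{lemma}

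\begin{proof}[Proof of Theorem \ref{main}]
We saw in the Introduction that the condition is necessary. Suppose that $K$ $3$-deforms to a point. We may assume that $K$ is not a disk, so Lemma \ref{model} applies. Choose a maximal tree $T\subset\Gamma$. The edges outside $T$ determine circles $C_i\subset\Gamma$ that represent a basis. Put $L_0=\bigcup C_i\times\{y_i\}$, where the $y_i\in Y$ are distinct. By Lemmas \ref{model}, \ref{slide} and \ref{homotopy}, $K\times Y\searrow W(L_0)$.

Collapse $B\times[0,1]$ onto $B\times\{1\}$, and then use Lemma \ref{prod}(a) to collapse $B$ onto $(T\times Y)\cup L_0$. Each attached disk now has a free edge, over the edge of $C_i$ outside $T$. Collapsing these disks leaves $T\times Y$, which is collapsible.
\end{proof}

\subsection{Sliding}
\begin{proof}[Proof of Lemma \ref{slide}]
We start with an observation. Let $\Sigma\subset B$ be a compact surface with planar components. Suppose that $R,R'\subset\Sigma$ are systems of annuli, and that in every component of $\Sigma$ each system has one annulus parallel to each boundary circle but one. We claim that
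\begin{equation}\label{exchange}
W(R)\searrow W(R').
\end{equation}
By Lemma \ref{prod}(a), $W(R)$ collapses onto $(B\times[0,\frac12])\cup V$, where $V$ is the union of $\Sigma\times[\frac12,1]$ and the plates. Each component of $V$ is a $3$-ball whose boundary contains the corresponding component of $\Sigma\times\{\frac12\}$. The same is true of the polyhedron $V'$ built from $R'$. The identity of $\Sigma\times\{\frac12\}$ extends over the complementary disks in the boundary spheres, and then by coning to a homeomorphism $V\to V'$. Finally, collapsing $\Sigma\times[\frac12,1]$ onto $(\Sigma\times\{\frac12\})\cup(R'\times[\frac12,1])$ leaves a copy of $W(R')$. This proves \eqref{exchange}.

Call a subpolyhedron $Z\subset B$ \emph{tidy} if it misses the vertices of the binding and, near each component of its intersection with the binding, it lies in two of the three pages. Subpolyhedra of tidy polyhedra are tidy.

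By (iii), we can add to each annulus of $R$ a thin tab that runs down its leg and slightly across the binding, and we can keep these tabs disjoint. So by \eqref{exchange} we may assume that \emph{$R$ is tidy and each annulus has an interior point on the binding}. By (ii), it is enough to realize one slide while preserving these two properties.

Let $R_1$ and $R_2$ be the annuli involved. For $i=1,2$, let $p_i\in\partial R_i$ be an endpoint of an arc in which $R_i$ meets the binding. We claim that any homotopy class of paths from $p_1$ to $p_2$ contains the core of an embedded band $\beta$ that meets $R$ only in its two ends, with $R\cup\beta$ tidy.

Represent the class by a path in the binding that begins by leaving $R_1$ and ends by entering $R_2$. We can take this path to be a concatenation of embedded arcs whose breakpoints are distinct, lie outside $R$ and are not vertices. Push these arcs slightly off the binding, one after another, keeping their endpoints. At each stage the union $Z$ of $R$ and the earlier arcs is tidy. So the new arc can pass each place where $Z$ meets the binding by using the page that $Z$ avoids there. Between such places it changes pages as needed, crossing the binding at points that are not vertices or breakpoints. At a breakpoint it leaves by a page different from the one by which the previous arc arrived. Near $p_i$ it stays in the two pages that contain $R_i$.

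The result is an embedded arc. Near each of its points it lies in a surface contained in $B$, so it is the core of a thin band $\beta$ as claimed. We can also give $\beta$ a half twist. On a short stretch where the binding is unoccupied, let the arc pass from its page to the second page, then to the third, and then back to the first. At each crossing, the side of the band that is nearer to the binding becomes the farther one. After three crossings the two sides have been exchanged.

Now $R_1\cup\beta\cup R_2$ is a pair of pants. Its new boundary circle represents $r_1wr_2^{\pm1}w^{-1}$, where $r_i$ is the relator of $R_i$. We can prescribe $w$ by the homotopy class of $\beta$ and the sign by the half twist. Choose disjoint annuli in the pants, one parallel to the new circle and one parallel to $R_2$. After an isotopy of the pants, each has an interior point on the binding. Now apply \eqref{exchange} with $\Sigma=R\cup\beta$.
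\end{proof}

\subsection{An inductive unknotting}
\begin{proof}[Proof of Lemma \ref{homotopy}]
Suppose that $\Delta\subset B$ is an embedded disk and that $\Delta\cap L$ is an arc $\alpha\subset\partial\Delta$. A \emph{disk move} replaces $\alpha$ by the other arc of $\partial\Delta$. Call two links \emph{equivalent} if they differ by finitely many disk moves.

If one disk move turns $L$ into $L'$, then $W(L)\searrow W(L')$. To see this, collapse $B\times[0,1]$ onto
\[(B\times[0,\tfrac12])\cup((L\cup\Delta)\times[\tfrac12,1]).\]
Then collapse the ball $\Delta\times[\frac12,1]$ from its free face $\alpha\times[\frac12,1]$. The old disks, together with $\Delta\times\{1\}$ and $L'\times[\frac12,1]$, form disks attached along $L'\times\{\frac12\}$. So it suffices to prove that homotopic links with essential components are equivalent.

Subdivide $\Gamma$ to be a simplicial graph. A \emph{route} is a finite family of closed edge paths in $\Gamma$. A \emph{lift} of a route is a link that follows it and is made of two kinds of arcs.
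\begin{itemize}
\item For each step along an edge $e$ there is a \emph{strand}, the graph of a map $e\to Y$.
\item For each turn from one step to the next at a vertex $v$ there is a \emph{rung}, an arc in $\{v\}\times Y$ that joins the ends of the two strands. It may be a single point if the two steps use different edges.
\end{itemize}
The strands over an edge form a path in the configuration space of distinct labeled points of $Y$. Any arrangement of labeled points or oriented arcs in $Y$ can be moved to any other, keeping them disjoint: shrink them into one leg, reorder them by using the other two legs, and reverse an arc by a three-point turn. So every route has a lift.

Conversely, every link with essential components is equivalent to a lift, after $\Gamma$ is subdivided. The only thing to correct is a point where two strands over the same edge meet, and a small disk move cuts it off and leaves a rung.

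The following three operations on lifts are equivalences.
\begin{itemize}
\item[(A)] \emph{Change the path of configurations over an edge by a homotopy that fixes its ends.} Cut the homotopy into small steps, in each of which one strand changes. The geodesics in $Y$ from its old to its new positions sweep out a chain of disks that miss the other strands.

\item[(B)] \emph{Move the rungs at a vertex, keeping them disjoint, and append the motion of their endpoints to the adjacent strands.} Up to homotopy, such a motion is a sequence of steps in which one end of one rung advances or retreats along an arc. Each step is a disk move across a thin triangle, lying over the edge of the strand attached at that end.

\item[(C)] \emph{At a turn between edges $f$ and $g$ at $v$, insert a backtrack along an edge $e\neq f$ at $v$.} By (A) and (B), clear an outer segment $J$ of $Y_1$ over the closed edge $e$. Do it so that the rung of this turn is the outermost one in $\{v\}\times Y_1$, with its $f$-end outward. Then lengthen the rung at its $f$-end until it contains $\{v\}\times J$. The rectangle $e\times J$ meets the link only in $\{v\}\times J$, and we make a disk move across it.
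\end{itemize}

The main point is the following claim.
\[\textit{Any two lifts of the same route are equivalent.}\]
By (B) we may assume that the two lifts have the same rungs. Changing one edge at a time, we may assume that they differ only over one edge $e$. Their difference is then a loop $\ell$ in the configuration space of the strands over $e$.

Say that a loop has \emph{size at most $k$} if it is freely homotopic to a loop in which at most $k$ \emph{active} points move inside a subtree of $Y$, while all the other points stay fixed outside that subtree. Every loop has some finite size. If we apply the same operation (B) to both lifts, or the same operation (C) along an edge other than $e$, they still differ only over $e$, and the free homotopy class of $\ell$ is unchanged. We argue by induction on the size $k$. If $k\leq1$, then $\ell$ is null-homotopic because trees are contractible, and (A) applies.

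For the inductive step we push $\ell$ through an endpoint $v$ of $e$ of valence at least two. By (C), we may assume that no strand over $e$ turns back along $e$ at $v$. By (B), we may assume that the rungs of these strands at $v$ are points of a smaller tripod $Y'\subset Y$, and that all the other rungs at $v$ lie outside $Y'$. The configuration space of $Y$ deformation retracts to that of $Y'$, so we may take $\ell$ to be a loop in $Y'$.

In one of the two lifts, move these point rungs around $\ell$, in the direction that cancels the difference. After (A), the lifts agree over $e$. Over any other edge $e'$ at $v$ they now differ by a loop $\ell'$. In it, the strands that continue those of $e$ move as they do in $\ell$, and the remaining strands stay fixed outside $Y'$. A free homotopy that exhibits the size of $\ell$ can be taken inside $Y'$ and restricted to the strands that continue along $e'$. Therefore
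\begin{equation}\label{size}
\mathrm{size}(\ell')\ \leq\ \#\{\text{active strands over $e$ that continue along $e'$}\}.
\end{equation}

If $v$ has valence two, this moves the difference to the next edge without increasing its size. Since $\Gamma$ is connected and has a vertex of valence at least three, we can repeat this until $v$ is such a vertex. There, if all $k\geq2$ active strands continue along the same edge, we first use (C) to send one of them on a backtrack along a third edge. Now push through $v$. By \eqref{size}, every resulting loop has size less than $k$. The induction hypothesis removes these loops one edge at a time, and the claim is proved.

It remains to compare different routes. If a route contains a backtrack, it contains a maximal run of at least two consecutive steps on one edge $e$. This run is not a whole component, since components are essential, so it is preceded by a step on an edge $f\neq e$. Delete the first two steps of the run. By (C), a lift of the shorter route is equivalent to some lift of the original route, and by the claim it is equivalent to every such lift. Repeating this, we see that any link with essential components is equivalent to any lift of its cyclically reduced route. That route depends only on the free homotopy classes of the components. So $L$ and $L'$ are equivalent.
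\end{proof}

\section{Appendix}
Let $K$ be any contractible $2$-polyhedron. Triangulate it and cut it at the vertices that are cut points. We call the resulting pieces the \emph{blocks} of $K$. Since $K$ is simply connected, they are joined in the pattern of a tree. Each block is a retract of $K$, so it is contractible. It is either an edge or a $2$-polyhedron without cut points.

\begin{theoremA}
If every block of $K$ $3$-deforms to a point, then $K\times Y$ is collapsible.
\end{theoremA}

This does not follow formally from Theorem \ref{main}. The products of the blocks with $Y$ meet along tripods, and a collapsible $3$-polyhedron need not collapse onto a given tree inside it, as a knotted spanning arc in a ball shows. We therefore pull the blocks apart first.

\begin{lemmaB}
Let $P$ be a $2$-dimensional block that $3$-deforms to a point. One can assign a leg of $Y$ to each vertex $v$ of $P$ so that the following holds. For any closed intervals $J_v$ in the interiors of these legs, there is a collapsible subpolyhedron $X_P\subset P\times Y$ whose fibers over $P$ are nonempty and connected, and whose fiber over each $v$ is $J_v$.
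\end{lemmaB}

\begin{proof}
If $P$ is a disk, start with $P\times Y_1$. Otherwise start with the polyhedron $X$ of \eqref{first}, which the proof of Theorem \ref{main} shows to be collapsible. The product neighborhood of $\Gamma$ can be taken to miss the vertices of $P$, so near each vertex $v$ the fiber of $X$ is one fixed leg. Over a small cone neighborhood of $v$, shrink this fiber gradually from the whole leg to $J_v$. This does not change the homeomorphism type.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Lemma B to each $2$-dimensional block, choosing disjoint intervals for different blocks at the same vertex. For a block $P$ that is an edge, put $X_P=P\times\{o\}$. By Lemma \ref{prod}(a), $K\times Y$ collapses onto the union of all the $X_P$ and the tripods $\{v\}\times Y$ over the cut vertices.

The chosen intervals cut these tripods into trees. So the union consists of collapsible polyhedra, joined at single points in the pattern of a tree. A collapsible polyhedron collapses to any one of its points, so we can remove these polyhedra one at a time, starting from the leaves.
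\end{proof}

\begin{proof}[Proof of Theorem \ref{cor}]
If the Andrews--Curtis conjecture is true, then Theorem A applies to every contractible $2$-polyhedron. The converse was explained in the Introduction. This proves (1).

For (2), a regular neighborhood of each block is a compact contractible $3$-manifold. By the Poincar\'e conjecture \cite{MT}, it is a ball. The block expands to this ball, which collapses to a point, so Theorem A applies again.
\end{proof}

\begin{remark}
No fixed cube can serve for contractible polyhedra of all dimensions, and hence neither can the tripod. Berstein, Cohen and Connelly \cite{BCC} constructed, for each $q$, a contractible polyhedron whose product with $I^q$ is not collapsible.
\end{remark}

\end{document}
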